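\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}
\newcommand{\X}{\mathbb X}
\newcommand{\E}{\mathbb E}
\newcommand{\pr}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{The number of zeros of the prime zeta function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the order of magnitude of the number of zeros of the prime zeta function $P(s)=\sum_p p^{-s}$. For fixed $1/6<\sigma<1/2$, the principal branch of $P$ has $\asymp T\log T/\sqrt{\log\log T}$ zeros with $\re(s)\ge\sigma$ and $\im(s)\in[T,2T]$, and they cluster around the critical line at the scale $\sqrt{\log\log T}/\log T$. We also show that the number of these zeros with $\re(s)\ge 1/2+1/G$ is asymptotic to $TG/(4\pi\log G)$ whenever $G\to\infty$ and $G\le \log T/(\log\log T)^A$, for an absolute constant $A$. Both results are unconditional.
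\end{abstract}

\maketitle

\section{Introduction}

The prime zeta function is defined for $\re(s)>1$ by $P(s)=\sum_p p^{-s}$. M\"obius inversion of the Euler product for $\zeta(s)$ gives
\begin{equation}\label{Mobius}
P(s)=\sum_{k=1}^\infty\frac{\mu(k)}k\log\zeta(ks).
\end{equation}
This continues $P$ into the half-plane $\re(s)>0$, with logarithmic singularities, and Landau and Walfisz \cite{LW} proved in 1920 that it cannot be continued further. We work with the principal branch. Thus $P$ is holomorphic on the domain $\D$ obtained from the quadrant $\re(s)>0$, $\im(s)>0$ by deleting the closed horizontal segments from the imaginary axis to the points $\rho/k$, where $k$ is squarefree and $\rho$ is a nontrivial zero of $\zeta$. We write $N_P(\sigma,T)$ for the number of zeros of $P$ in $\D$, with multiplicity, such that $\re(s)\ge\sigma$ and $T\le\im(s)\le2T$.

Little is known about these zeros. Fr\"oberg \cite{Fr} computed a few of them in 1968, and Belovas, \v Cepaityt\.e and Sabaliauskas \cite{BCS} recently studied the zero-free half-plane and made further computations. Away from the critical line the problem belongs to the theory of almost periodic functions. Borchsenius and Jessen \cite{BJ} showed that the solutions of $\log\zeta(s)=a$ in a fixed strip to the right of this line have a finite frequency, and their method applies equally to $P$. In a region containing the critical line, Jensen's formula gives the bound $O(T\log T)$. To our knowledge, no counterpart of the Riemann--von Mangoldt formula has been obtained for $P$, even up to constants.

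Much more is known for related functions. Selberg \cite{Se2} used his central limit theorem to study the solutions of $\zeta(s)=a$ near the critical line. Hejhal \cite{He} studied linear combinations of $L$-functions, and Lamzouri and Lee \cite{LL} proved that such a combination has asymptotically $cTG/\sqrt{\log G}$ zeros with $\re(s)\ge1/2+1/G$, for $G$ between $\log\log T$ and a small power of $\log T$. Those counts are governed by the distribution of $\log|L(s)|$ at the scale of its standard deviation. A zero of $P$, however, requires both the modulus and the argument of $\zeta(s)$ to take essentially prescribed values. The relevant probabilities are smaller than the error term in Selberg's central limit theorem (see \cite{Se2,Ts}), so that local estimates are needed.

Our main result is the following.

\begin{thm}\label{Main}
Let $1/6<\sigma<1/2$ be fixed. For large $T$ we have
$$N_P(\sigma,T)\asymp\frac{T\log T}{\sqrt{\log\log T}}.$$
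Put $\delta=\sqrt{\log\log T}/\log T$. A positive proportion of these zeros satisfy $\delta/2\le 1/2-\re(s)\le3\delta$. Uniformly for $1\le\Delta\le(\log\log T)^{1/4}$, the proportion with $|\re(s)-1/2|\ge\Delta\delta$ is $O(1/\Delta)$.
\end{thm}

To the right of the critical line we obtain an asymptotic formula.

\begin{thm}\label{Right}
There is an absolute constant $A$ such that, uniformly for $3\le G\le\log T/(\log\log T)^A$,
$$N_P\Big(\frac12+\frac1G,T\Big)=\frac{TG}{4\pi\log G}+O\Big(\frac{TG}{(\log G)^{3/2}}\Big).$$
\end{thm}

\begin{rem}
We do not obtain an asymptotic formula in Theorem \ref{Main}. The zeros that give the lower bound lie to the left of the critical line, so for $N_P(1/2,T)$ the theorem gives only the upper bound. The restriction $\sigma>1/6$ arises because $k=6$ is the first integer $k>1$ with $\mu(k)=1$.
\end{rem}

\section{Outline of the proof of Theorem \ref{Main} and its main ingredients}

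Throughout, $T$ is large, $L=\log T$ and $V=\log\log T$. We write $\pr_T$ and $\E_T$ for the normalized Lebesgue measure and the mean value over $t\in[T,2T]$. A quantity is \emph{negligible} if it is $O_C(L^{-C})$ for every $C$.

A \emph{polynomial of length at most $N$} is a sum $B(t)=\sum_rb(r)r^{-it}$ over positive rationals whose numerator and denominator are at most $N$. It is \emph{short} if $N\le T^{1/200}$. Let $\X(p)$ be independent random variables, uniform on the unit circle, and let $B(\X)$ be the result of replacing each $p^{-it}$ by $\X(p)$. We put
$$\|B\|^2=\sum_r|b(r)|^2=\E|B(\X)|^2.$$

For $x\ge2$ let $w_x$ be Selberg's weight. It is nonincreasing, equals $1$ on $[1,x]$, vanishes beyond $x^3$, and on $[x,x^2]$ and $[x^2,x^3]$ it is given respectively by
$$w_x(n)=\frac{\log^2(x^3/n)-2\log^2(x^2/n)}{2\log^2x},\qquad w_x(n)=\frac{\log^2(x^3/n)}{2\log^2x}.$$
We set $Q_x(s)=\sum_pw_x(p)p^{-s}$.

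We may take the constant $A$ of Theorem \ref{Right} to be an integer with $A\ge15$. Fix $\eps=1/(1000A)$, and then a sufficiently small constant $\theta>0$. In Sections 2, 3, 5 and 6 we have $x=T^\theta$ and $Q=Q_x$.

The first ingredient says that $P-Q$ is bounded on average, and that it remains so when the average is weighted by any short polynomial.

\begin{pro}\label{Approx}
There is a function $K:[T-1,2T+1]\to[1,\infty)$ such that
\begin{equation}\label{Kmoment}
\E_T\big[K(t+u)^{1/\eps}|B(t)|^2\big]\ll\|B\|^2
\end{equation}
for all $|u|\le1$ and all short $B$, and which has the following properties. Let $s=1/2+\alpha+iu$ with $0\le\alpha\le1$ and $|u-t|\le1$, and put $E=K(t)(1+|u-t|L)^\eps$. Then:
\begin{enumerate}
\item[(a)] $|Q'(s)|\le EL(1+\alpha L)^{-1/4}$.
\item[(b)] If $s\in\D$, then $\re(P(s)-Q(s))\le E$ and $|\im(P(s)-Q(s))|\le E$.
\item[(c)] If $\alpha L\ge E$, then $s\in\D$, $|P(s)-Q(s)|\le E$ and $|P'(s)|\le EL(\alpha L)^{-1/4}$.
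\end{enumerate}
\end{pro}

The weights allow us to condition on rare events. Let $m\le3$, let $c_p\in\mathbb C^m$ satisfy $|c_p|\le10/\sqrt p$, and put
\begin{equation}\label{DefY}
Y(t)=\re\sum_{p\le x^3}c_pp^{-it},\qquad \Sigma(\xi)=\frac12\sum_{p\le x^3}|\xi\cdot c_p|^2\quad(\xi\in\R^m).
\end{equation}
We identify the quadratic form $\Sigma$ with its matrix, and assume that it is positive definite.

\begin{pro}\label{Local}
The following hold uniformly in the $c_p$ and in $a\in\R^m$.
\begin{enumerate}
\item[(i)] For $|u|\le1$ we have $\E_T\big[K(t+u)^{1/\eps}\one_{|Y-a|\le1}\big]\ll(\det\Sigma)^{-1/2}$. If $m=2$ and $\Sigma\ge (V/100)I$, this mean value is $\ll(V+|a|^2)^{-1}$.
\item[(ii)] There are constants $C_0$ and $R_0$ such that, if $\Sigma\ge C_0I$ and $a^{\mathsf T}\Sigma^{-1}a\le100$, then $\pr_T(|Y-a|\le R_0)\gg(\det\Sigma)^{-1/2}$.
\end{enumerate}
\end{pro}

We record two consequences of (i), where $K=K(t)$ and $C$ is any constant:
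\begin{align}
\E_T\big[K^8\one_{|\im Q(1/2+it)|\le CK^5}\big]&\ll V^{-1/2},\label{Local1}\\
\pr_T(|Y-a|\le CK)&\ll(V+|a|^2)^{-1}\qquad(m=2,\ \Sigma\ge(V/100)I).\label{Local2}
\end{align}
For \eqref{Local1}, bound the indicator by a constant times $\sum_{j\in\mathbb Z}K^{10}(1+|j|)^{-2}\one_{|\im Q-j|\le1}$. For \eqref{Local2}, use $\sum_{j\in\mathbb Z^2}K^5(1+|j|)^{-5}\one_{|Y-a-j|\le1}$.

The order of magnitude in Theorem \ref{Main} can now be explained. By the functional equation, the real part of $P(1/2-d/L+it)$ is about $d+\re Q(1/2+d/L+it)$. For each integer $d\asymp\sqrt V$, the value of $P$ is therefore bounded with probability $\asymp1/V$, and each such event accounts for a bounded number of zeros in a box of side $\asymp1/L$. This gives $\sqrt V\cdot TL/V$ zeros in all.

Section 3 deduces Theorem \ref{Main} from the two propositions and Theorem \ref{Right}. Section 4 contains preliminary results. The propositions are proved in Sections 5 and 6. Theorem \ref{Right} is proved in Section 7, independently of them.

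\section{Proof of Theorem \ref{Main}}

All zeros of $P$ in this section have real part at least $\sigma$. The letters (a), (b), (c) refer to Proposition \ref{Approx}, and $K=K(t)$. We write $s_d=1/2+d/L+it$.

\subsection{Zeros in small regions}

\begin{lem}\label{Crude}
The function $P$ has no zeros with $\re(s)\ge3$. For $t\asymp T$ it has $O(L)$ zeros with $|\im(s)-t|\le1$.
\end{lem}

\begin{proof}
For $\re(s)\ge3$ the term $2^{-s}$ dominates. By \eqref{Mobius}, the function
$$\zeta(2s)^{15}\zeta(3s)^{10}\zeta(5s)^6\big(e^{30P(s)}-1\big)$$
extends holomorphically to $\re(s)>1/6$, $\im(s)>1$, with polynomial growth in each smaller half-plane. Its modulus is $\gg1$ on $\re(s)=10$, so Jensen's formula applies.
\end{proof}

Put $g=\log\zeta-P$. By \eqref{Mobius} and the Vinogradov--Korobov estimates (see \cite[Chapter VI]{Ti}), $g$ is holomorphic for $\re(s)\ge1/2-L^{-3/4}$ and $\im(s)\asymp T$, and satisfies there
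\begin{equation}\label{gbound}
g(s)\ll V,\qquad g'(s)\ll L^{3/4}.
\end{equation}
Hence $f=\zeta e^{-g}=e^P$ is holomorphic in this region, without cuts. Let $s=1/2-\alpha+iu$ and $s^*=1/2+\alpha+iu$, where $u\asymp T$ and $0\le\alpha L\le2L^{1/8}$. The functional equation, Stirling's formula and \eqref{gbound} give
\begin{equation}\label{Reflectf}
|f(s)|=e^{\alpha L+o(1)}|f(s^*)|,\qquad \frac{f'}f(s)=-L-\overline{\frac{f'}f(s^*)}+O(L^{3/4}).
\end{equation}
Such a point $s$ lies in $\D$ exactly when $u$ is not the ordinate of a zero of $\zeta$. In that case, integrating the second formula horizontally yields
\begin{equation}\label{Reflect}
P(s)=\alpha L+\overline{P(s^*)}+2i\im P(1/2+iu)+o(1).
\end{equation}

Let $\mathcal T$ be the set of $t\in[T,2T]$ for which $K$ and $|Q(s_0)|$ are both at most $L^{1/100}$. By \eqref{Kmoment} and the moment bound \eqref{Moments} below, its complement has probability $O(L^{-5})$.

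\begin{lem}\label{Disc}
If $t\in\mathcal T$ and $1\le d\le L^{1/10}$, then $P$ has $O(K^3d^{1+\eps})$ zeros in the disc $|s-s_0|\le d/L$.
\end{lem}

\begin{proof}
Put $D=2dK$ and $q=\re Q(s_0)$. By (a), (b) and \eqref{Reflectf}, we have $\log|f(s)|\le q+O(KD^{1+\eps})$ for $|s-s_0|\le5D/L$. By (a) and (c), $\log|f(s_D)|\ge q-O(KD)$. Also $|f(s_{-D})|\ge4|f(s_D)|$ by \eqref{Reflectf}. Therefore $|f-1|\ge\frac12\max(1,|f(s_D)|)$ at one of the points $s_{\pm D}$. Apply Jensen's formula to $f-1$ about that point, with radii $2D/L$ and $4D/L$. This gives $O(KD^{1+\eps})$ zeros.
\end{proof}

\subsection{The upper bound}

If $n(t)$ counts the zeros of some class with $|\im(s)-t|\le D/L$, then the number in that class with ordinate in $[T,2T]$ is at most $(TL/D)\E_Tn(t)$. By Lemma \ref{Crude}, the points $t\notin\mathcal T$ contribute $O(TL^{-3})$ to any such count. We therefore assume that $t\in\mathcal T$.

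\smallskip
\noindent\textbf{Zeros with $\re(s)\ge1/2$.} By Theorem \ref{Right}, there are $O(TL/V^A)$ zeros with $\re(s)\ge1/2+V^A/L$. For each power of two $D\le2V^A$, let $n_D(t)$ be the number of zeros in the box
$$D-1\le(\re(s)-1/2)L<2D-1,\qquad|\im(s)-t|\le D/L.$$
Lemma \ref{Disc} gives $n_D(t)/D\ll K^3D^\eps$.

Suppose first that $D<100K^2$. If $n_D(t)\ne0$, then $\im Q(s_0)\ll K^5$ by (a) and (b). The sum of $n_D(t)/D$ over these $D$ is $O(K^4)$. By \eqref{Local1}, their total contribution is $O(TL/\sqrt V)$.

Suppose next that $D\ge100K^2$. If $n_D(t)\neq0$, then (c) gives $|Q(s_D)|\le2KD^\eps+\Omega(t)$, where $\Omega(t)$ is the maximum of $|Q(s)-Q(s_D)|$ over the box. The sub-mean value inequality for $Q'$ and \eqref{Moments} give $\E_T\Omega^{100}\ll1$. Hence $2KD^\eps+\Omega\le V^{1/20}$ outside a set of probability $O(V^{-2})$. Proposition \ref{Local}(i) gives $\pr_T(|Q(s_D)|\le V^{1/20})\ll V^{-9/10}$. By H\"older's inequality, each $D$ contributes $O(TLV^{-4/5})$, and the total is $O(TLV^{-3/4})$.

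\smallskip
\noindent\textbf{Zeros with $\re(s)<1/2$.} Write $s=1/2-\alpha+iu$ with $|u-t|\le1/L$, and put $d=\lfloor\alpha L\rfloor$. There are three cases.

\emph{Case 1: $d<(8K)^4$.} By Lemma \ref{Disc} there are $O(K^8)$ such zeros. If there is one, then \eqref{Reflect}, (a) and (b) give $\im Q(s_0)\ll K^5$. By \eqref{Local1}, this case contributes $O(TL/\sqrt V)$.

\emph{Case 2: $(8K)^4\le d\le L^{1/8}$.} On the box corresponding to a given $d$, we have $|f'/f+L|\le L/2$ by (c) and \eqref{Reflectf}. Hence a branch of $\log f$ is injective there and has an image of bounded diameter. Thus $f-1$ has $O(1)$ zeros in the box, all simple. By \eqref{Reflect} and Proposition \ref{Approx},
$$P(s)=d+\overline{Q(s_d)}+2i\im Q(s_0)+O(K).$$
A zero therefore forces $|Y-(-d,0)|\ll K$, where $Y=\big(\re Q(s_d),\im(2Q(s_0)-Q(s_d))\big)$. The matrix $\Sigma$ of $Y$ is diagonal, with entries at least $V/3$. By \eqref{Local2}, this case contributes
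\begin{equation}\label{Case2}
\ll TL\sum_{d}\frac1{V+d^2}\ll\frac{TL}{\sqrt V}.
\end{equation}

\emph{Case 3: $d>L^{1/8}$.} There are no such zeros. Indeed, (a), (c) and \eqref{gbound} give
$$\log|\zeta(s^*)|\ll|Q(s_0)|+Kd^{3/4}+V=o(\alpha L),$$
so that $\log|\zeta(s)|=(1+o(1))\alpha L$. The convexity bound gives $\log|\zeta(ks)|\le\frac12(1-k\re(s))_+L+O(V)$. Since $\mu(2)=\mu(3)=\mu(5)=-1$, it follows from \eqref{Mobius} that
$$\frac{\re P(s)}L\ge\alpha-\sum_{k\in\{2,3,5\}}\frac{(1-k\re(s))_+}{2k}-o(\alpha)\ge\frac\alpha5-o(\alpha)>0.$$

This proves the upper bound. Now count only the zeros at distance at least $\Delta\sqrt V/L$ from the critical line. In the two cases where we used \eqref{Local1}, we must then have $K\gg V^{1/8}$, and \eqref{Kmoment} shows that they contribute $O(TL/V)$. The sum in \eqref{Case2} is restricted to $d\ge\Delta\sqrt V-1$. The total is $O\big(TL/(\Delta\sqrt V)+TLV^{-3/4}\big)$, which gives the last assertion of the theorem once the lower bound is known.

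\subsection{The lower bound}

Let $M$ be a large constant, let $h=e^{M^2}$, and put $t_\pm=t\pm h/L$. For an integer $d\in[\sqrt V,2\sqrt V]$ define $Y=(Y_1,Y_2,Y_3)$ by
$$Y_1=\re Q(s_d),\qquad Y_2\pm Y_3=\im\big(2Q(1/2+it_\mp)-Q(s_d)\big).$$
This is of the form \eqref{DefY}, with
$$c_p=\frac{w_x(p)}{\sqrt p}\Big(e^{-d\ell},\ -i\big(2\cos(h\ell)-e^{-d\ell}\big),\ 2\sin(h\ell)\Big),\qquad\ell=\frac{\log p}L.$$
By Mertens' theorem, $\Sigma_{11}\sim\Sigma_{22}\sim V/2$ and $\Sigma_{33}=M^2+O(1)$ as $T\to\infty$. Moreover $\Sigma_{12}=\Sigma_{23}=0$ and $\Sigma_{13}\ll h/d=o(1)$. Thus Proposition \ref{Local}(ii) applies with $a=(-d,0,M)$. Combining it with (i), we find a constant $R$, independent of $M$, such that the event
\begin{equation}\label{Event}
|Y-a|\le R,\qquad K(t_+)\le R,\qquad K(t_-)\le R
\end{equation}
has probability $\gg1/(MV)$. We may also require that $t_\pm$ lie in $[T,2T]$ and are not ordinates of zeros of $\zeta$.

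We claim that on this event $P$ has a zero in the rectangle
$$\mathcal R=\{1/2-\alpha+iu:\ |\alpha L-d|\le M,\ t_-\le u\le t_+\}.$$
For $s\in\mathcal R$, (a) and (c) show that $s^*\in\D$, and that $P'(s^*)$ and $Q'(s^*)$ are $o(L)$. Applying (c) at $1/2+d/L+it_+$, we get $P(s^*)=Q(s_d)+O(R)$. Then \eqref{Reflectf} shows that $\log|f(s)|=\alpha L-d+O(R)$ on $\mathcal R$, and that this function is strictly increasing in $\alpha$. If $M$ is large in terms of $R$, its zero set is therefore a continuous curve $s(u)$, with $\im s(u)=u$ for $t_-\le u\le t_+$.

Put $\vartheta(u)=\im P(s(u))$. By \eqref{Reflect} and (b),
$$\vartheta(t_\mp)=Y_2\pm Y_3+O(R)=\pm M+O(R).$$
So $\vartheta(t_-)>0>\vartheta(t_+)$. The function $\vartheta$ is continuous except at the ordinates of zeros of $\zeta$, where it jumps \emph{upwards} by a positive multiple of $2\pi$. At $u_0=\inf\{u:\vartheta(u)<0\}$, its left limit is nonnegative and its right limit is nonpositive. Hence there is no jump at $u_0$, and so $s(u_0)\in\D$ and $P(s(u_0))=0$. This proves the claim.

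A given zero lies in $\mathcal R$ for $O(M)$ values of $d$, and for a set of $t$ of measure $O(h/L)$. Summing over $d$, we obtain $\gg\sqrt V\cdot TL/V$ zeros, all with $\delta/2\le1/2-\re(s)\le3\delta$. This completes the proof of Theorem \ref{Main}. \qed

\section{Preliminary results}

Suppose that the rationals occurring in $B$ have numerators at most $N_1$ and denominators at most $N_2$. Their logarithms are then at least $1/(N_1N_2)$ apart. The mean value theorem of Montgomery and Vaughan \cite{MV} gives, for any interval $I$ of length $\asymp T$,
\begin{equation}\label{MVT}
\frac1{|I|}\int_I|B(t)|^2dt=\big(1+O(N_1N_2/T)\big)\|B\|^2.
\end{equation}
In particular,
\begin{equation}\label{Moments}
\E_T\Big|\sum_{p\le N}a_pp^{-it}\Big|^{2n}\ll n!\Big(\sum_{p\le N}|a_p|^2\Big)^n\qquad\text{if }N^n\le T.
\end{equation}

Next we adapt Selberg's approximate formula to $P$. For $y\ge2$ let
$$\lambda_y(t)=2\max\Big(\frac2{\log y},\ \max_\rho\Big(\beta-\frac12\Big)\Big),$$
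where $\rho=\beta+i\gamma$ runs over the zeros of $\zeta$ with $|t-\gamma|\le y^{3|\beta-1/2|}/\log y$.

\begin{lem}\label{Selberg}
Let $\exp(L^{4/5})\le y\le T$ and $t\asymp T$. Put $\lambda=\lambda_y(t)$, $z=1/2+\lambda+it$ and $\mathcal E=L+|Q_y'(z)|$. Let $s=1/2+\alpha+it$. If $\alpha\ge\lambda$, then $s\in\D$ and, up to negligible terms,
$$P'(s)-Q_y'(s)\ll\mathcal Ey^{-\alpha/2},\qquad P(s)-Q_y(s)\ll\mathcal Ey^{-\alpha/2}/\log y.$$
If $0\le\alpha\le\lambda$ and $s\in\D$, then $\re(P(s)-P(z))$ and $|\im(P(s)-P(z))|$ are both at most $C\lambda\mathcal E$, for an absolute constant $C$.
\end{lem}

\begin{proof}
Selberg \cite[\S4]{Se1} proved that
\begin{equation}\label{SelbergF}
\frac{\zeta'}\zeta(s)=-\sum_n\frac{\Lambda(n)w_y(n)}{n^s}+O(\mathcal Ey^{-\alpha/2})\quad(\alpha\ge\lambda),\qquad\sum_\rho\frac\lambda{|z-\rho|^2}\ll\mathcal E.
\end{equation}
His version of $\mathcal E$ includes the higher prime powers, which contribute $O(L)$. On subtracting $g'(s)=-\sum_{k\ge2}\sum_pp^{-ks}\log p$, we get the estimate for $P'-Q_y'$ with the additional term
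$$\sum_{k\ge2}\sum_p(1-w_y(p^k))p^{-ks}\log p.$$
The part with $k\ge3$ is $O(y^{-1/7})$. For $k=2$ we use the standard consequence
$$\sum_{p\le N}p^{-2it}\log p=\frac{N^{1-2it}}{1-2it}+O_C\big(N(\log N)^{-C}\big)\qquad(N\ge\exp(L^{3/4}))$$
of the Vinogradov--Korobov region. By partial summation, this part is negligible as well. Integrating from $\re(s)=2$ gives the estimate for $P-Q_y$.

For $\alpha\le\lambda$, the Hadamard product gives
$$\log\zeta(s)-\log\zeta(z)=(s-z)\frac{\zeta'}\zeta(z)+\sum_\rho\big(\log(1+v_\rho)-v_\rho\big)+O(1),\qquad v_\rho=\frac{s-z}{z-\rho},$$
with principal logarithms in the sum. The real part of $\log(1+v)-v$ is at most $|v|^2$, and its imaginary part is $O(|v|^2)$. The last assertion follows from \eqref{SelbergF} and \eqref{gbound}.
\end{proof}

The next lemma limits the extent to which a polynomial can resonate with an Euler product.

\begin{lem}\label{Tensor}
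For finitely many primes $p$, let $f_p$ be a function on the unit circle with mean $1$ and $|f_p-1|\le a_p$. If $B$ has length at most $T$ and $\eta>0$, then
$$\E\Big|B(\X)\prod_pf_p(\X(p))\Big|^2\le\exp\Big(2\eta+\sum_pa_p^2\Big(1+\frac{4L}{\eta\log p}\Big)\Big)\|B\|^2.$$
\end{lem}

\begin{proof}
Write a function $b$ on the circle as $b_0+b_1$, where $b_0$ is constant and $b_1$ has mean zero. Since $f_p-1$ has mean zero, $|\langle(f_p-1)b,b\rangle|\le2a_p\|b\|\|b_1\|$. With $q=p^{\eta/L}$, this gives
\begin{align*}
\|f_pb\|^2&\le(1+a_p^2)\|b\|^2+\frac{4a_p^2}{q-1}\|b\|^2+(q-1)\|b_1\|^2\\
&\le\Big(1+a_p^2+\frac{4a_p^2}{\log q}\Big)\big(\|b_0\|^2+q\|b_1\|^2\big).
\end{align*}
Operator norms multiply under tensor products of Hilbert spaces. In the tensor product of the weighted norms, $|b(m/n)|^2$ receives a weight at most $(mn)^{\eta/L}\le e^{2\eta}$. The lemma follows.
\end{proof}

We apply this to a mollifier, to obtain a weighted form of the mean value behind Selberg's density theorem. Fix a smooth probability density $\omega$, supported in $[2/5,3/5]$ and symmetric about $1/2$, with $\widehat\omega(\xi)\ll\exp(-|\xi|^{3/4})$ (see \cite{In}). Put $\Psi(v)=\int_v^\infty\omega$, and define
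$$\mathcal M(s)=\sum_n\frac{\mu(n)}{n^s}\Psi\Big(\frac{6\log n}L\Big),\qquad F(s)=\zeta(s)\mathcal M(s)-1.$$

\begin{lem}\label{Mollified}
For $0\le\alpha\le3/2$ and short $B$ we have
$$\int_{T/2}^{3T}|F(1/2+\alpha+it)|^2|B(t)|^2dt\ll T^{1-\alpha/25}\|B\|^2.$$
\end{lem}

\begin{proof}
We first treat $\alpha=0$, on the larger range $[T/4,4T]$. Put $S_\psi(t)=\sum_n\psi(\log n/L)n^{-1/2-it}$. Take the approximate functional equation \cite[Theorem 4.15]{Ti}, with sums of lengths $T^v$ and $t/(2\pi T^v)$, and average it against $\omega(v)\,dv$. The two sums become $S_\Psi$ and the conjugate of $S_{\Psi(\cdot-\tau)}$, where $\tau=L^{-1}\log(t/2\pi T)$. Consequently
$$|\zeta(1/2+it)|\le2|S_\Psi(t)|+\int_{-1/10}^{1/10}|S_{\omega(\cdot-\tau)}(t)|\,d\tau+O(T^{-1/5}).$$
The last term is harmless, as $\mathcal M(1/2+it)\ll T^{1/20}$. By \eqref{MVT}, it suffices to show that $\|S_\psi\mathcal MB\|\ll\|B\|$ for each of these $\psi$, with $\mathcal M$ taken on the critical line.

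We may replace $\Psi(v)$ by $\Psi(v)-\Psi(v+1)$, which has compact support and the same values for $v\ge0$. All the cutoffs then have Fourier transforms $O(\exp(-|\xi|^{2/3}))$. Fourier inversion expresses $S_\psi(\X)\mathcal M(\X)$ as an integral, against two such transforms, of the products
$$\prod_{p\le T}\frac{1-\X(p)p^{-1/2+i\xi_2/L}}{1-\X(p)p^{-1/2+i\xi_1/L}}.$$
Put $u=1+|\xi_1|+|\xi_2|$. Lemma \ref{Tensor} applies with $a_p\ll p^{-1/2}\min(1,u\log p/L)$. We have $\sum a_p^2\ll1+\log u$ and $\sum a_p^2/\log p\ll u/L$. With $\eta=\sqrt u$, the lemma gives a factor $e^{O(\sqrt u)}$, which is integrable against the transforms. This settles the case $\alpha=0$.

For general $\alpha$ consider
$$\Phi(s)=\frac{s-1}{s+1}\,e^{(s-it_0)^2}F(s)\sum_rb(r)r^{1/2+\alpha-s}.$$
The integral of $|\Phi|^2$ over the line $\re(s)=\sigma$ is a log-convex function of $\sigma\in[1/2,2]$, by \cite{HIP}. The sum over $r$ has norm at most $T^{\alpha/200}\|B\|$ on $\re(s)=1/2$, and at most $T^{3/400}\|B\|$ on $\re(s)=2$. On the latter line $F(s)\ll T^{-1/15}$. We integrate over $t_0\in[T/3,7T/2]$ and use H\"older's inequality. The integral in the lemma is then
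$$\ll T\|B\|^2\,T^{\alpha/100}\big(T^{3/200-2/15}\big)^{2\alpha/3}\le T^{1-\alpha/25}\|B\|^2.\qedhere$$
\end{proof}

\section{Approximation by a Dirichlet polynomial: proof of Proposition \ref{Approx}}

Let $k=4/\eps$. Writing $w=\alpha+iv$, define
$$\mathcal K(t)=1+L^2\iint\frac{(2+\alpha L)^{k/4}\,|Q'(\frac12+it+w)/L|^k+\one_{\alpha\ge0}\,T^{\alpha/50}|F(\frac12+it+w)|^2}{(1+|v|L)^2}\,d\alpha\,dv,$$
where the integral is over $-1/L\le\alpha\le3/2$ and $|v|\le\sqrt T$. We take $K=C\mathcal K^{2/k}$, with $C$ a large constant.

To prove \eqref{Kmoment}, put $D(t)=(2+\alpha L)^{1/2}Q'(1/2+it+w)/L$. Its coefficients $a_p$ satisfy $|a_p|\le1$ and $\sum|a_p|^2(1+L/\log p)\ll1$. Lemma \ref{Tensor} with $\eta=1$ gives $\E|e^{zD(\X)}B(\X)|^2\ll\|B\|^2$ for $|z|=1$. Cauchy's formula in $z$ then gives $\|D^{k/2}B\|\ll\|B\|$. By \eqref{MVT} and Lemma \ref{Mollified},
$$\E_T\big[\mathcal K(t+u)|B(t)|^2\big]\ll\|B\|^2\Big(1+L\int_{-1/L}^{3/2}\big((2+\alpha L)^{-k/4}+T^{-\alpha/50}\big)d\alpha\Big)\ll\|B\|^2.$$
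Here we used that a translate of $B$ is a short polynomial of the same norm. Since $K^{1/\eps}\ll\mathcal K$, this proves \eqref{Kmoment}.

Now let $|u-t|\le1$ and put $H=\big(\mathcal K(t)(1+|u-t|L)^2\big)^{1/k}$, so that $E=CH^2$. The sub-mean value inequality on a disc of radius $1/L$ gives
\begin{equation}\label{Qprime}
Q'(1/2+\alpha+iu)\ll HL(1+\alpha L)^{-1/4}\qquad(0\le\alpha\le1),
\end{equation}
which implies (a).

We claim that $\lambda=\lambda_x(u)$ satisfies $\lambda\ll H/L$. This is clear if $\lambda=4/\log x$. Otherwise there is a zero $\rho$ of $\zeta$ with $\beta=1/2+\lambda/2$ and $|\gamma-u|\le x^{3\lambda/2}/\log x$. Since $F(\rho)=-1$, the disc of radius $1/L$ about $\rho$ contributes
$$\gg T^{\lambda/100}x^{-3\lambda}(1+|u-t|L)^{-2}$$
to $\mathcal K(t)$. As $\theta$ is small, we get $e^{\lambda L/200}\ll H^k$, which proves the claim.

Apply Lemma \ref{Selberg} at height $u$, with $y=x$. By \eqref{Qprime} we have $\mathcal E\ll HL$, and hence $\lambda\mathcal E\ll H^2$. Also $Q$ varies by $O(H^2)$ between $1/2+iu$ and $1/2+\lambda+iu$. The lemma now gives (b) and (c), provided that $C$ is large enough. \qed

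\section{Local distribution of sums over primes: proof of Proposition \ref{Local}}

Only boundedly many moments of $Y$ can be computed. We therefore split the primes into blocks, and use polynomials of higher degree on the blocks of smaller primes. This is the principle of the Brun--Hooley sieve \cite{FH}. It was applied to $L$-functions by Harper \cite{Ha} and by Radziwi\l\l{} and Soundararajan \cite{RS}. Arguin, Bourgade and Radziwi\l\l{} \cite{ABR} used it to majorize indicator functions by squares of Dirichlet polynomials, as we do here.

\subsection{Polynomial majorants}

Write $Y=Y_1+\dots+Y_J$, with $J\asymp V$, where $Y_j$ contains the primes with $3e^{-j}<\log p/\log x\le3e^{1-j}$. Since $\sum1/p\ll1$ on each block, we have $\E|Y_j(\X)|^{2n}\le(Cn)^n$. In this section, $C$ denotes various absolute constants.

Fix a real even function $\phi$ on $\R^m$ with $\int\phi^2=1$, whose Fourier transform is smooth, nonnegative and supported in the unit ball. Its directional derivatives of order $n$ are $O(C^n(1+|w|)^{-4})$. Define probability densities
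$$k_0(w)=c^m\phi(cw)^2,\qquad k_j(w)=j^m\phi(jw)^2,\qquad\kappa=k_0*k_1*\dots*k_J,$$
where $c>0$ is a small absolute constant. The density $k_1*\dots*k_J$ has bounded fourth moment. It follows that
\begin{equation}\label{kappa}
\one_{|w|\le1}\ll\kappa(w)\ll(1+|w|)^{-4}.
\end{equation}

Let $n_j=n_0j^2$, where $n_0$ is a large absolute constant. Let $\pi_{j,w}(y)$ be the Taylor polynomial of degree $n_j-1$, at $y=0$, of $j^{m/2}\phi(j(w-y))$. The square of the remainder is at most
$$r_{j,w}(y)=\frac{(Cj)^{2n_j}}{n_j!^2}\,|y|^{2n_j}(1+|y|^2)^4(1+|w|)^{-8}.$$
Moreover,
$$\int\E\,r_{j,w}(Y_j(\X))\,(1+|w|)^2dw\le(C/n_0)^{n_j}=:\eta_j^2.$$
By choosing $n_0$ large, we can make $\sum_j\eta_j$ as small as we wish. Put
$$M_{j,w}=(1+\eta_j)\pi_{j,w}^2+2\eta_j^{-1}r_{j,w},\qquad q_{j,w}=2\eta_j\pi_{j,w}^2+3\eta_j^{-1}r_{j,w}.$$
Both are sums of squares of real polynomials of degree at most $n_j+4$, and
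\begin{equation}\label{Sandwich}
0\le M_{j,w}(y)-k_j(w-y)\le q_{j,w}(y).
\end{equation}
Set $h_j(w)=\E M_{j,w}(Y_j(\X))$ and $e_j(w)=\E q_{j,w}(Y_j(\X))$. Since $\pi_{j,w}(y)^2\le2k_j(w-y)+2r_{j,w}(y)$, we have
\begin{equation}\label{ej}
\int e_j(w)(1+|w|)^2dw\ll\eta_j.
\end{equation}

Our starting point is the identity
\begin{equation}\label{Conv}
\kappa(a-Y)=\int k_0(a-w_1-\dots-w_J)\prod_{j=1}^Jk_j(w_j-Y_j)\,dw_1\cdots dw_J.
\end{equation}
Suppose that each factor $k_j(w_j-Y_j)$ is replaced by $M_{j,w_j}(Y_j)$ or by $q_{j,w_j}(Y_j)$. The product then becomes a sum of squares of polynomials of length at most $\prod_jx^{3e^{1-j}(n_j+4)}=x^{O(n_0)}$. These polynomials are short, since $\theta$ is small.

\subsection{Proof of (i)}

By \eqref{kappa}, \eqref{Sandwich}, \eqref{Conv} and \eqref{Kmoment}, the mean value in (i) is $O(W(a))$, where $W=k_0*h_1*\dots*h_J$. The transform $\widehat k_0$ is supported in $|\xi|\le2c$. By \eqref{Sandwich} and \eqref{ej},
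$$\widehat h_j(\xi)=\widehat k_j(\xi)\prod_pJ_0(|\xi\cdot c_p|)+O(\eta_j),$$
where $p$ runs over the $j$th block and $J_0$ is the Bessel function. For $|\xi|\le2c$ the main term is at least $1/2$. Also $0<J_0(r)\le e^{-r^2/4}$ for $0\le r\le2$. Hence the product of the $|\widehat h_j(\xi)|$ is $O(e^{-\Sigma(\xi)/2})$, even if one or two factors are omitted. Fourier inversion gives
\begin{equation}\label{Wbound}
W(a)\ll(\det\Sigma)^{-1/2},
\end{equation}
and the same bound holds with one $h_j$ omitted.

The main term of $\widehat h_j$ is the transform of an even density with bounded second moment. Together with \eqref{ej}, this gives $\nabla\widehat h_j\ll|\xi|+\eta_j$ and $\Delta\widehat h_j\ll1$. Therefore $\Delta\widehat W(\xi)\ll(V+V^2|\xi|^2)e^{-\Sigma(\xi)/2}$. If $m=2$ and $\Sigma\ge(V/100)I$, we conclude that $|a|^2W(a)\ll1$. This proves (i).

\subsection{Proof of (ii)}

By \eqref{Sandwich}, the product in \eqref{Conv} is at least
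$$\prod_jM_{j,w_j}(Y_j)-\sum_jq_{j,w_j}(Y_j)\prod_{i\ne j}M_{i,w_i}(Y_i).$$
We average each term using \eqref{MVT}, and apply \eqref{ej} and \eqref{Wbound}. This gives
$$\E_T\kappa(a-Y)\ge\tfrac12\E\kappa(a-Y(\X))-C(\det\Sigma)^{-1/2}\sum_j\eta_j.$$
For $|\xi|\le2c$ we have $\widehat\kappa(\xi)\prod_pJ_0(|\xi\cdot c_p|)=e^{-\Sigma(\xi)/2}(1+O(|\xi|^2))$. For larger $\xi$ the left side vanishes, so the formula remains true. Hence
$$\E\kappa(a-Y(\X))=\frac{\exp(-a^{\mathsf T}\Sigma^{-1}a/2)+O(1/C_0)}{(2\pi)^{m/2}(\det\Sigma)^{1/2}}.$$
If $C_0$ and $n_0$ are large, we obtain $\E_T\kappa(a-Y)\gg(\det\Sigma)^{-1/2}$. By \eqref{kappa} and (i), the set where $|Y-a|>R_0$ contributes $O(R_0^{-1}(\det\Sigma)^{-1/2})$ to this mean value. Since $\kappa\ll1$, part (ii) follows on taking $R_0$ large. \qed

\section{Zeros to the right of the critical line: proof of Theorem \ref{Right}}

We compare the mean of $\log|P|$ with that of a random model, and control the logarithmic singularity by a moment bound. This is the method of Lamzouri, Lester and Radziwi\l\l{} \cite{LLR}, which Lamzouri and Lee \cite{LL} carried close to the critical line. The moment bound of \cite{LL} loses a power of $G$. Lemma \ref{LogMoment} below loses only a power of $\log\log T$, which accounts for our range of $G$.

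For bounded $G$ the theorem only asserts that $N_P\ll T$. By monotonicity, we may therefore assume that $G$ exceeds a large constant. In this section,
$$y=\exp(L/V^{A-2}),\qquad Q=Q_y,\qquad I=\Big[\frac12+\frac1{2G},\frac12+\frac2G\Big].$$
Note that $y^{-1/G}\le e^{-V^2}$.

\subsection{Moments of $\log|P|$}

Call $t\in[T,2T]$ \emph{good} if $\lambda_y(u)\le1/(8G)$ and $|Q'(\sigma+iu)|\le L^2$ whenever $|u-t|\le20$ and $\sigma\ge1/2$. Selberg's density theorem \cite{Se1} states that $\zeta$ has $O(T^{1-\alpha/4}L)$ zeros with $\beta\ge1/2+\alpha$ and $0<\gamma\le3T$. The first condition therefore fails on a set of measure
$$\ll\sum_{\substack{\beta>1/2+1/(16G)\\0<\gamma\le3T}}y^{3(\beta-1/2)}\ll T^{1-1/(100G)}L.$$
The second condition fails with negligible probability, by the sub-mean value inequality and \eqref{Moments}. So the points that are not good have negligible probability.

Let $\mathcal U$ be the set of points within distance $1$ of a good point. By Lemma \ref{Selberg}, for $u\in\mathcal U$ the region
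\begin{equation}\label{Region}
\re(s)>1/2+1/(8G),\qquad|\im(s)-u|<19
\end{equation}
lies in $\D$. On this region $P-Q$ is negligible and $|P|\le L^3$.

\begin{lem}\label{LogMoment}
There is an absolute constant $C_1$, independent of $A$, such that
\begin{align*}
\int_{1/2+1/(2G)}^4\int_{\mathcal U}\log^2|P(\sigma+iu)|\,du\,d\sigma&\ll TL^{C_1},\\
G\int_I\int_{\mathcal U}\log^2|P(\sigma+iu)|\,du\,d\sigma&\ll TV^{C_1}.
\end{align*}
\end{lem}

\begin{proof}
The function $U=\log(L^3/|P|)$ is nonnegative and superharmonic on \eqref{Region}. By the weak Harnack inequality \cite[Theorem 8.18]{GT}, its root mean square on a disc is at most a constant times its infimum there, provided that the doubled disc lies in \eqref{Region}.

Let $z_0,z_1$ have real parts at least $1/2+1/(2G)$ and lie within $r$ of $1/2+iu$, where $2/G\le r\le4$. They can be joined by a chain of $O(\log(rG))$ such discs, consecutive discs overlapping in a fixed proportion of their areas. Hence
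\begin{equation}\label{Harnack}
G^2\iint_{|s-z_1|\le1/(8G)}U(s)^2\ll(rG)^{C}U(z_0)^2,
\end{equation}
with $C$ absolute. Taking $z_0=3+iu$ proves the first bound. It also proves the second when $G\le V^{13}$.

Suppose that $G>V^{13}$, and let $N=V^{12}$. It suffices to find, for all $u$ outside a set of negligible probability, a point $z_0$ as above with $r\ll N/G$ and $|Q(z_0)|\gg1$. On the exceptional set we can again take $z_0=3+iu$. By Cauchy's estimate, such a point exists whenever $Z(u)\gg1$, where
$$Z(u)=\frac1N\int_0^N\Big|\frac1GQ'\Big(\frac12+\frac{1+i\tau}G+iu\Big)\Big|^2d\tau.$$
Put $a_p=G^{-1}w_y(p)p^{-1/2-1/G}\log p$ and $Z_0=\sum a_p^2\asymp1$. Then
$$Z(u)-Z_0=\sum_{p\ne q}a_pa_q\varphi_{p,q}(q/p)^{iu},\qquad|\varphi_{p,q}|\le\min\Big(1,\frac{2G}{N|\log(q/p)|}\Big).$$
We have both $a_q^2\ll1/q$ and $a_q^2\ll(\log q)/(Gq)$. So, for fixed $p$, the sum of $a_q^2$ over $q\ne p$ with $|\log(q/p)|\le G/\sqrt N$ is
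$$\ll\min\big(G/\sqrt N,\ 1/G+1/\sqrt N\big)\ll N^{-1/4}.$$
Thus $\sum_{p\neq q}|a_pa_q\varphi_{p,q}|^2\ll N^{-1/4}$.

Bonami's inequality \cite{Bo} says that the $L^{2n}$ norm of a multilinear quadratic form in independent signs is at most $2n-1$ times its $L^2$ norm. We apply it after multiplying the $\X(p)$ by independent signs, and then use \eqref{MVT}. With $n=\lfloor V\rfloor$, this gives $\E_T|Z-Z_0|^{2n}\ll(CnN^{-1/8})^{2n}$. Therefore $\pr_T(Z\le Z_0/2)$ is negligible, as required.
\end{proof}

\subsection{The mean value of $\log|P|$}

Let $\chi$ be the convolution of the indicator of the good set with a fixed smooth probability density on $[-1,1]$. Then $\chi$ vanishes outside $\mathcal U$, and $\chi''\ll1$. Both $T^{-1}\int|\chi-\one_{[T,2T]}|$ and $T^{-1}\int|\chi''|$ are negligible. Put $v(\sigma)=\sum_pp^{-2\sigma}$.

\begin{lem}\label{LogMean}
If $A$ is large enough, there is a constant $c_0$ such that, for $\sigma\in I$,
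$$\frac1T\int\chi(u)\log|P(\sigma+iu)|\,du=\frac12\log v(\sigma)+c_0+O\big((\log G)^{-2}\big)+e(\sigma),$$
where $G\int_I|e(\sigma)|\,d\sigma\ll V^{-4}$.
\end{lem}

\begin{proof}
Let $R=V^{A/3}$ and $\Pi(r)=\prod_pJ_0(rw_y(p)p^{-\sigma})$. We claim that, for $0\le r\le R$,
\begin{equation}\label{Char}
\E_TJ_0(r|Q(\sigma+it)|)=\Pi(r)+O_C(r^2L^{-C}).
\end{equation}
For the random model this holds exactly, by rotation invariance. Expand $J_0$ to order $2n$, where $n=\lfloor V^{A-3}\rfloor$. By \eqref{Moments}, the remainder has mean $O((Cr^2V/n)^n)$ in both settings. By \eqref{MVT}, the other terms differ in total by $O(T^{-1/2}r^2Ve^{R^2V})$. This proves \eqref{Char}.

Write $v=v(\sigma)=\log G+O(1)$. For $r\le1$ we have $\Pi(r)=e^{-vr^2/4}(1+O(r^4+r^2L^{-1}))$. For $r\ge1$, the first ten primes give $\Pi(r)\ll r^{-5}$. When $1\le r\le v$, the primes above $\max(r^2,30)$ give a further factor $e^{-v/8}$. In particular $\int_0^\infty|\Pi(r)|r\,dr\ll1$. Majorizing the indicator of a disc by a radial function with compactly supported Fourier transform, we deduce from \eqref{Char} that
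\begin{equation}\label{Small}
\pr_T\big(|Q(\sigma+it)|\le2R^{-1/2}\big)\ll1/R.
\end{equation}

There is a constant $c_1$ such that $\log|z|=c_1+\int_0^\infty(\one_{r\le1}-J_0(r|z|))\,dr/r$. Let $\ell(z)$ be the same expression with the integral truncated at $R$. It satisfies $\ell(z)\ll\log R+|z|$ and has Lipschitz constant $O(R)$. So $T^{-1}\int\chi\,\ell(P)$ differs negligibly from $\E_T\ell(Q)$. By \eqref{Char} and our estimates for $\Pi$,
$$\E_T\ell(Q)=c_1+\int_0^\infty\big(\one_{r\le1}-e^{-vr^2/4}\big)\frac{dr}r+O(v^{-2})=\frac12\log v+c_0+O(v^{-2}).$$

Finally, $\log|z|-\ell(z)=-\int_{R|z|}^\infty J_0(r)\,dr/r$. This is $O(R^{-1/4})$ for $|z|\ge R^{-1/2}$, and $O(|\log|z||)$ otherwise. By \eqref{Small}, Lemma \ref{LogMoment} and the Cauchy--Schwarz inequality, the resulting error satisfies
$$G\int_I|e(\sigma)|\,d\sigma\ll R^{-1/4}+R^{-1/2}V^{C_1/2}.$$
This is $O(V^{-4})$ when $A$ is large.
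\end{proof}

\subsection{Proof of Theorem \ref{Right}}

Put $\eta=(\log G)^{-1/2}$. Let $\psi$ be a smooth function that vanishes to the left of an interval $I_0$ of length $\eta/G$ with an endpoint at $1/2+1/G$. Let it increase from $0$ to $1$ on $I_0$, with $\psi''\ll(G/\eta)^2$, remain equal to $1$ up to $3$, and then decrease to $0$ on $[3,4]$ in a fixed way. By Green's formula,
$$2\pi\sum_{P(s)=0}\psi(\re s)\chi(\im s)=\iint\big(\psi''(\sigma)\chi(u)+\psi(\sigma)\chi''(u)\big)\log|P(\sigma+iu)|\,du\,d\sigma.$$
By Lemma \ref{Crude}, replacing $\chi$ by $\one_{[T,2T]}$ on the left costs $O(T)$. On the right, the term with $\chi''$ is $O(T)$, by Lemma \ref{LogMoment} and the Cauchy--Schwarz inequality. The range $3\le\sigma\le4$ also contributes $O(T)$.

On $I_0$ we use Lemma \ref{LogMean} and integrate by parts. Since $v'(\sigma)=-(\sigma-1/2)^{-1}+O(1)$, the contribution of $I_0$ is
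$$-T\int_{I_0}\psi'(\sigma)\frac{v'(\sigma)}{2v(\sigma)}\,d\sigma+O\Big(\frac{TG}{\eta(\log G)^2}+\frac{TG}{\eta^2V^4}\Big)=\frac{TG}{2\log G}\big(1+O(\eta)\big).$$
The two possible choices of $I_0$ bound $2\pi N_P(1/2+1/G,T)$ from above and from below. The theorem follows. \qed

\begin{thebibliography}{99}

\bibitem{ABR} L.-P. Arguin, P. Bourgade and M. Radziwi\l\l, \emph{The Fyodorov--Hiary--Keating conjecture. I}, arXiv:2007.00988.

\bibitem{BCS} I. Belovas, R. \v Cepaityt\.e and M. Sabaliauskas, \emph{On the zero-free region and the distribution of zeros of the prime zeta function}, An. \c Stiin\c t. Univ. ``Ovidius'' Constan\c ta Ser. Mat. 33 (2025).

\bibitem{Bo} A. Bonami, \emph{\'Etude des coefficients de Fourier des fonctions de $L^p(G)$}, Ann. Inst. Fourier 20 (1970), 335--402.

\bibitem{BJ} V. Borchsenius and B. Jessen, \emph{Mean motions and values of the Riemann zeta function}, Acta Math. 80 (1948), 97--166.

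\bibitem{FH} K. Ford and H. Halberstam, \emph{The Brun--Hooley sieve}, J. Number Theory 81 (2000), 335--350.

\bibitem{Fr} C.-E. Fr\"oberg, \emph{On the prime zeta function}, BIT 8 (1968), 187--202.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic partial differential equations of second order}, 2nd ed., Springer, 1983.

\bibitem{HIP} G. H. Hardy, A. E. Ingham and G. P\'olya, \emph{Theorems concerning mean values of analytic functions}, Proc. Roy. Soc. London Ser. A 113 (1927), 542--569.

\bibitem{Ha} A. J. Harper, \emph{Sharp conditional bounds for moments of the Riemann zeta function}, arXiv:1305.4618.

\bibitem{He} D. A. Hejhal, \emph{On a result of Selberg concerning zeros of linear combinations of $L$-functions}, Internat. Math. Res. Notices 2000, 551--577.

\bibitem{In} A. E. Ingham, \emph{A note on Fourier transforms}, J. London Math. Soc. 9 (1934), 29--32.

\bibitem{LL} Y. Lamzouri and Y. Lee, \emph{The number of zeros of linear combinations of $L$-functions near the critical line}, arXiv preprint, October 2020.

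\bibitem{LLR} Y. Lamzouri, S. Lester and M. Radziwi\l\l, \emph{Discrepancy bounds for the distribution of the Riemann zeta-function and applications}, J. Anal. Math. 139 (2019), 453--494.

\bibitem{LW} E. Landau and A. Walfisz, \emph{\"Uber die Nichtfortsetzbarkeit einiger durch Dirichletsche Reihen definierter Funktionen}, Rend. Circ. Mat. Palermo 44 (1920), 82--86.

\bibitem{MV} H. L. Montgomery and R. C. Vaughan, \emph{Hilbert's inequality}, J. London Math. Soc. (2) 8 (1974), 73--82.

\bibitem{RS} M. Radziwi\l\l{} and K. Soundararajan, \emph{Moments and distribution of central $L$-values of quadratic twists of elliptic curves}, Invent. Math. 202 (2015), 1029--1068.

\bibitem{Se1} A. Selberg, \emph{Contributions to the theory of the Riemann zeta-function}, Arch. Math. Naturvid. 48 (1946), no. 5, 89--155.

\bibitem{Se2} A. Selberg, \emph{Old and new conjectures and results about a class of Dirichlet series}, Proceedings of the Amalfi Conference on Analytic Number Theory, Univ. Salerno, 1992, 367--385.

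\bibitem{Ti} E. C. Titchmarsh, \emph{The theory of the Riemann zeta-function}, 2nd ed., revised by D. R. Heath-Brown, Oxford University Press, 1986.

\bibitem{Ts} K.-M. Tsang, \emph{The distribution of the values of the Riemann zeta-function}, Ph.D. thesis, Princeton University, 1984.

\end{thebibliography}

\end{document}
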